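\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\G}{{\mathrm G}}
\newcommand{\K}{{\mathrm K}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\Lg}{{\mathrm L}}
\newcommand{\Ng}{{\mathrm N}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\s}{\sigma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\og}{\overline{g}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oR}{\overline{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
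\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[A short proof for homogeneous Bismut Ricci flat manifolds]{Homogeneous Bismut Ricci flat manifolds from symmetric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Raffero which associates to a compact symmetric pair $(\G,\K)$ of inner type
an invariant non-flat Bismut Ricci flat structure on $(\G\times\G)/\K_{\diag}$, induced by a minimal immersion into $\G\times\G$.
The Ricci tensor vanishes because each of its values is the trace of an endomorphism with square zero, and minimality holds because
every tangent space has an orthonormal basis tangent to ambient geodesics lying in the submanifold.
The proof applies to outer involutions as well, and it determines the holonomy of the connection.
\end{abstract}

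\maketitle

\section{Introduction}\label{intro}

A Riemannian metric $g$ and a $3$-form $H$ on a manifold $\M$ determine a unique metric connection $\nabla$ whose torsion $T$ satisfies
$g(T_XY,Z)=H(X,Y,Z)$. It is called the {\em Bismut connection} of $(g,H)$ and, in terms of the Levi Civita connection $\nabla^g$, it reads
\begin{equation}\label{Bismut}
g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+\frac12H(X,Y,Z).
\end{equation}
Its curvature and Ricci tensors are
\[
R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \Ric^\nabla(Y,Z)=\tr\left(X\mapsto R_{X,Y}Z\right).
\]
One calls $(g,H)$ a {\em Bismut Ricci flat pair}, or {\em BRF pair}, when $dH=0$ and $\Ric^\nabla=0$, and one calls it {\em non-flat} when $R\neq0$.
BRF pairs are stationary solutions of the generalized Ricci flow, and we refer to \cite{FS} for their role in generalized geometry and in physics.

\smallskip

The model is a compact semisimple Lie group $\G$, with the bi-invariant metric $g_\G$ defined by the negative of the Killing form and the
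bi-invariant, hence closed, $3$-form given on left-invariant fields by $H_\G(X,Y,Z)=g_\G([X,Y],Z)$. Here the Bismut connection is flat.
Since Ricci flat homogeneous Riemannian manifolds are flat \cite{AK}, Garcia-Fernandez and Streets \cite{FS} asked whether homogeneous BRF pairs are always flat.
Podest\`a and Raffero found counterexamples in dimension five \cite{PR1}, and then obtained one from every compact symmetric pair of inner type \cite{PR2}.

The purpose of this note is to give a short proof of the main result of \cite{PR2}. The hypothesis made there that the involution is inner will not be needed.

\begin{mtheorem}
Consider a compact connected semisimple Lie group $\G$, an automorphism $\s$ of $\G$ of order two, and a closed subgroup $\K$ with
$(\G^\s)^o\subseteq\K\subseteq\G^\s$. Put $\K_{\diag}=\{(k,k)\mid k\in\K\}$ and $\M=(\G\times\G)/\K_{\diag}$.
Then there is a $\G\times\G$-equivariant minimal immersion $\iota:\M\to\G\times\G$ such that
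\[
(\og,\oH)\coloneqq\iota^*(g_\G\oplus g_\G,\,H_\G\oplus H_\G)
\]
is an invariant non-flat BRF pair on $\M$. When $\K=\G^\s$, the map $\iota$ is an embedding.
\end{mtheorem}

Equivariance refers to the action \eqref{action} below. If $\s$ is the conjugation by $z\in\G$, the right translation by $(e,z)$ carries this action
and our map $\iota$ to those used in \cite{PR2}. Thus the immersion is that of Podest\`a and Raffero, and so is the pair $(\og,\oH)$.

\smallskip

The proof in \cite{PR2} computes the second fundamental form and the normal part of the torsion, case by case on three summands of the tangent space.
It then checks that their contributions cancel in a Gauss-type formula, for the symmetric and for the skew-symmetric part of the Ricci tensor.
Later, Lauret and Will \cite{LW} constructed BRF pairs on a much larger class of spaces $(\G_1\times\G_2)/\K$, with $\G_1,\G_2$ simple and under an assumption on the isotropy representation.
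They compute the Riemannian Ricci tensor and the square of the torsion in terms of Casimir operators, and they use a separate result on harmonic $3$-forms.
Backgrounds of this type are also known in physics as the conformal sigma models of Guadagnini, Martellini and Mintchev \cite{GMM};
see \cite[\S3.2.2]{LT}, where they appear as zeros of explicitly computed beta functions.
In view of these works, we claim no novelty for the existence of BRF pairs in the outer case.

Our proof, given in Section \ref{Proof}, requires none of these computations. In the trivialization of $T(\G\times\G)$ by right translations,
$T\M$ is the orthogonal sum of the diagonal $\cD$ and a subbundle $\cE$ of the antidiagonal. Both are tangent to ambient geodesics lying in $\M$, which gives minimality.
The Bismut connection $\onabla$ of $\M$ is obtained by differentiating and projecting. As $\cD$ is spanned by constant fields, the curvature takes values in $\cE$.
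As the tangent space of $\M$ does not move along $\cE$, the curvature vanishes on $\cE$. Hence $X\mapsto \oR_{X,Y}Z$ has square zero, and its trace vanishes.

The closest precedent we know for this last step is due to Pando Zayas and Tseytlin \cite[\S4, footnote 3]{PT}.
On $(\SU(2)\times\SU(2))/\mathrm{U}(1)$, they compute the curvature in coordinates and observe that its Ricci contraction is zero because the relevant entries of the inverse metric vanish.
The description of $\onabla$ as a tangential projection is also the starting point of \cite[\S2.2]{PR2}, and our one curvature computation is the classical one for the canonical connection of a symmetric space \cite{Nom}.

\smallskip

In Section \ref{Remarks} we draw two further consequences. The second was proved by another method in \cite{PR2} for inner $\s$.

\begin{proposition}\label{PropHol}
Let $\pi:\M\to\G/\K$ be the projection $(a,b)\K_{\diag}\mapsto a\K$.
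\begin{enumerate}[1)]
\item The bundle with connection $(T\M,\onabla)$ is the sum of a trivial one, of rank $\dim\G$, and of the pull-back by $\pi$ of $T(\G/\K)$ with the Levi Civita connection of the standard metric.
The holonomy group of $\onabla$ is isomorphic to that of $\G/\K$.
\item One has $\onabla\,\oH\neq0$.
\end{enumerate}
\end{proposition}

\medskip

{\bf Notation.} We write $\langle\cdot,\cdot\rangle$ for the negative of the Killing form of the Lie algebra $\fg$ of $\G$, and $\fg=\fk\oplus\fq$ for the orthogonal decomposition into the eigenspaces of $\s$
with eigenvalues $1$ and $-1$. Thus $\fk$ is the Lie algebra of $\K$, and
\[
[\fk,\fk]\subseteq\fk,\qquad[\fk,\fq]\subseteq\fq,\qquad[\fq,\fq]\subseteq\fk.
\]
The components of $x\in\fg$ are denoted by $x_\fk$ and $x_\fq$.

\section{Proof of the Main Theorem}\label{Proof}

Let $\Ng\coloneqq\G\times\G$, with $g\coloneqq g_\G\oplus g_\G$ and $H\coloneqq H_\G\oplus H_\G$. We identify all tangent spaces of $\Ng$ with $\fg\oplus\fg$ by {\em right} translations,
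so that vector fields are maps with values in $\fg\oplus\fg$. The ordinary derivative of such maps is then a metric connection $\nabla$.
Right-invariant fields satisfy $[U^R,V^R]=-[U,V]^R$, so the torsion of $\nabla$ is $T_UV=[U,V]$. Therefore $\nabla$ is the Bismut connection of $(g,H)$.

The group $\Lg\coloneqq\G\times\G$ acts on $\Ng$ by
\begin{equation}\label{action}
(a,b)\cdot(c_1,c_2)=\left(a\,c_1\,b^{-1},\ a\,c_2\,\s(b)^{-1}\right).
\end{equation}
This action is by left and right translations, so it preserves $g$ and $H$. The stabilizer of $(e,e)$ is $\G^\s_{\diag}$, and $\K_{\diag}$ has finite index in it. Hence the orbit map
\[
f:\Lg\to\Ng,\qquad f(a,b)=\left(ab^{-1},\,a\,\s(b)^{-1}\right),
\]
factors as $f=\iota\circ\rho$, where $\rho:\Lg\to\M$ is the quotient map and $\iota:\M\to\Ng$ is an equivariant immersion. If $\K=\G^\s$, then $\iota$ is injective, and it is an embedding because $\M$ is compact.
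The pair $(\og,\oH)=\iota^*(g,H)$ is $\Lg$-invariant and $d\oH=0$.

We regard the tangent spaces of $\M$ as subspaces of $\fg\oplus\fg$. The Levi Civita connection of $\og$ is the tangential part of $\nabla^g$, so by \eqref{Bismut} the Bismut connection $\onabla$ of $(\og,\oH)$ is the tangential part of $\nabla$.
In other words, {\em $\onabla$ is the ordinary derivative followed by the orthogonal projection onto $T\M$}.

\subsection{The tangent bundle of M and minimality}
For $u\in\fg$ and $v\in\fq$, define maps $D_u,E_v:\Lg\to\fg\oplus\fg$ by
\[
D_u(a,b)\coloneqq(u,u),\qquad E_v(a,b)\coloneqq\left(\Ad(a)v,\,-\Ad(a)v\right).
\]

\begin{lemma}\label{tangent}
The tangent space of $\M$ at $\rho(a,b)$ is the orthogonal sum of
\[
\cD\coloneqq\{D_u(a,b)\mid u\in\fg\}\qquad\text{and}\qquad\cE\coloneqq\{E_v(a,b)\mid v\in\fq\}.
\]
Moreover, the immersion $\iota$ is minimal.
\end{lemma}

\begin{proof}
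Since $\s(\exp tv)=\exp(-tv)$ for $v\in\fq$, the following identities hold in the group $\Ng$:
\begin{equation}\label{curves}
\begin{split}
f\left(\exp(tu)\,a,\ b\right)&=\exp\left(tD_u(a,b)\right)f(a,b),\\
f\left(a,\ b\exp(-tv)\right)&=\exp\left(tE_v(a,b)\right)f(a,b).
\end{split}
\end{equation}
Hence $\cD$ and $\cE$ are tangent to $\M$. They are orthogonal, being diagonal and antidiagonal, and their dimensions add up to $\dim\fg+\dim\fq=\dim\M$.

The curves \eqref{curves} lie in $\M$, and they are geodesics of the bi-invariant metric $g$, as they are translates of one-parameter subgroups.
So the second fundamental form $h$ of $\iota$ satisfies $h(X,X)=0$ for $X\in\cD$ and for $X\in\cE$, and its trace is zero.
\end{proof}

\subsection{The curvature of M}
By homogeneity, it is enough to know the curvature $\oR$ of $\onabla$ at the point $o\coloneqq\rho(e,e)$.

\begin{lemma}\label{curvature}
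For all $X,Y\in T_o\M$, $x,y,u\in\fg$ and $v\in\fq$, we have at $o$
\[
\oR_{X,Y}D_u=0,\qquad \oR_{E_v,Y}=0,\qquad \oR_{D_x,D_y}E_v=-E_{[[x_\fq,y_\fq],v]}.
\]
\end{lemma}

\begin{proof}
Pull back $(T\M,\onabla)$ to $\Lg$ by $\rho$, keeping the symbol $\onabla$. By Lemma \ref{tangent}, the maps $D_u$ and $E_v$ are sections of $\rho^*T\M$.
Let $\xi=(x,x')$ and $\eta=(y,y')$ be left-invariant vector fields on $\Lg$. The map $D_u$ is constant, while the derivative of $E_v$ along $\xi$ is
\[
\left(\Ad(a)[x,v],\,-\Ad(a)[x,v]\right).
\]
Here $[x,v]=[x_\fk,v]+[x_\fq,v]$. The first summand lies in $\fq$ and contributes a vector of $\cE$. The second lies in $\fk$ and contributes a vector orthogonal to $\cD\oplus\cE$. Therefore
\begin{equation}\label{connection}
\onabla_\xi D_u=0,\qquad \onabla_\xi E_v=E_{[x_\fk,v]}.
\end{equation}
The curvature of the pulled back connection is $\oR_{d\rho(\xi),d\rho(\eta)}$. By \eqref{connection} it annihilates $D_u$ and, by the Jacobi identity, it maps $E_v$ to $E_w$, where
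\[
w=\left[\,[x_\fk,y_\fk]-[x,y]_\fk\,,\,v\,\right]=-[[x_\fq,y_\fq],v].
\]
In particular it vanishes when $x=0$. The claim follows, because \eqref{curves} shows that $d\rho(x,0)=D_x$ and $d\rho(0,-v)=E_v$ at $(e,e)$.
\end{proof}

\subsection{The Ricci tensor vanishes and the curvature does not}
Fix $Y,Z\in T_o\M$. By Lemma \ref{curvature}, the endomorphism $X\mapsto\oR_{X,Y}Z$ of $T_o\M$ takes values in $\cE$ and vanishes on $\cE$.
Its square is thus zero, and so is its trace $\Ric^{\onabla}(Y,Z)$. Hence $(\og,\oH)$ is a BRF pair.

Since $\G$ is connected and $\s\neq\Id$, we have $\fq\neq0$. If $[\fq,\fq]$ were zero, $\fq$ would be a non-zero abelian ideal of the semisimple Lie algebra $\fg$.
So there are $x,y\in\fq$ with $[x,y]\neq0$, and Lemma \ref{curvature} gives
\[
\og\left(\oR_{D_x,D_y}E_y,E_x\right)=-2\,\langle[[x,y],y],x\rangle=2\,\|[x,y]\|^2\neq0.
\]
Therefore $\onabla$ is not flat, and the Main Theorem is proved. \qed

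\section{Remarks on the holonomy and the torsion}\label{Remarks}

This section is not needed for the Main Theorem. We deduce Proposition \ref{PropHol} from \eqref{connection}.

\smallskip

As for 1), the constant fields $D_u$ form a parallel trivialization of $\cD$.
Recall that $T(\G/\K)=\G\times_\K\fq$, and that the Levi Civita connection of the symmetric space $\G/\K$ is induced by the principal connection on $\G\to\G/\K$ whose connection form is the $\fk$-component of the left Maurer--Cartan form \cite[Ch.~XI, \S3]{KN}.
Denote by $s_v(a)\in T_{a\K}(\G/\K)$ the class of $(a,v)\in\G\times\fq$. Then the covariant derivative of $s_v$ along the left-invariant field $x$ on $\G$ is $s_{[x_\fk,v]}$.
Since $E_v(ak,bk)=E_{\Ad(k)v}(a,b)$ for $k\in\K$, the rule $s_v(a)\mapsto E_v(a,b)$ defines an isomorphism $\pi^*T(\G/\K)\to\cE$, and it preserves the connections by \eqref{connection}.

Consequently, the parallel transport along a loop $\gamma$ based at $o$ is the identity on $\cD$, while on $\cE$ it is the Levi Civita transport along $\pi\circ\gamma$.
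Every loop of $\G/\K$ based at $e\K$ arises in this way, because $\pi$ has the section $a\K\mapsto\rho(a,a)$. So the two holonomy groups are isomorphic.

\smallskip

As for 2), choose $x,y\in\fq$ with $[x,y]\neq0$. By \eqref{connection}, the fields $D_y$, $E_x$ and $E_y$ are parallel along the curve $t\mapsto\rho(\exp tx,e)$. Along this curve,
\[
\oH(D_y,E_x,E_y)=2\,\langle y,\Ad(\exp tx)[x,y]\rangle,
\]
and the derivative of this function at $t=0$ is $2\,\langle y,[x,[x,y]]\rangle=-2\,\|[x,y]\|^2\neq0$. Hence $\oH$ is not parallel. \qed

\end{document}
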